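\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ku}{\mathcal{U}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kg}{\mathcal{G}}

\begin{document}

\title{Iterated twistor fibres and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study which projective K3 surfaces can be reached from a given one by repeatedly passing to an algebraic fibre of a polarized twistor space. The construction preserves the real period plane and increases the intersection form, and we prove that every strict increase is realized. This yields a Torelli theorem for paths of polarized twistor lines. The construction is in general irreversible, and a K3 surface over a number field has complex multiplication exactly when the construction can be reversed at it.
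\end{abstract}

\maketitle

Consider a complex projective K3 surface $S$ and an ample line bundle $L$ on it. The Ricci-flat metric in the class ${\rm c}_1(L)$ gives rise to a twistor space. This is a family of K3 surfaces over a sphere, with $S$ at the north pole and its complex conjugate $\bar S$ at the south pole. Countably many fibres are projective. Those not lying over the equator will be called the \emph{twistor fibres} of $S$, where $L$ is allowed to vary. A twistor fibre can be polarized in turn, and the construction can be repeated. If $S'$ is obtained from $S$ by finitely many such steps, we call $S'$ a \emph{descendant} of $S$, and $S$ an \emph{ancestor} of $S'$.

Huybrechts \cite{HuyCM} raised the question of what $S$ hands down along this transcendental construction. We answer it for all projective K3 surfaces.

Let $T(S)\subset H^2(S,\QQ)$ be the rational transcendental lattice. Let $P(S)\subset T(S)_\RR$ be the plane spanned by the real and imaginary parts of a holomorphic two-form $\sigma\neq0$. An isomorphism of $\QQ$-vector spaces $g\colon T(S)\to T(S')$ is \emph{admissible} if $g(P(S))=P(S')$. It need not be a morphism of Hodge structures. It is \emph{expanding} if
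$$(gx.gx)\geq(x.x)\quad\text{for all }x\in T(S)_\RR,$$
and \emph{strictly expanding} if the inequality is strict for $x\ne0$.

\begin{thm}\label{thm:main}
Let $S$ and $S'$ be complex projective K3 surfaces.
\begin{enumerate}
\item[{\rm (i)}] If $S'$ is a descendant of $S$, there is an expanding admissible isomorphism $T(S)\to T(S')$.
\item[{\rm (ii)}] If there is a strictly expanding admissible isomorphism $T(S)\to T(S')$, then $S'$ is a descendant of $S$.
\end{enumerate}
\end{thm}

The substance is in (ii). Its hypothesis involves neither the integral lattices nor the N\'eron--Severi groups, yet it reaches the surface $S'$ itself and not merely an isogenous one. The word `strictly' cannot be dropped, see Remark \ref{rem:strict}.

The first consequence is a Torelli theorem in terms of the \emph{period group}
$$\Pi(S)=\{(\sigma.\gamma)\mid \gamma\in H^2(S,\QQ)\}\subset\CC.$$

\begin{thm}\label{thm:Torelli}
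For complex projective K3 surfaces $S$ and $S'$ the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $S$ and $S'$ have a common ancestor.
\item[{\rm (ii)}] There is a sequence $S=S_0,\ldots,S_k=S'$ such that, of any two neighbours, one is a twistor fibre of the other.
\item[{\rm (iii)}] An $\RR$-linear automorphism of $\CC$ maps $\Pi(S)$ onto $\Pi(S')$.
\end{enumerate}
If projective fibres over the equator are allowed in {\rm (ii)}, then any two projective K3 surfaces are connected.
\end{thm}

Since the intersection form can only increase, one does not expect to return to the starting point, and a very general surface indeed never returns (Proposition \ref{prop:irrev}). This is where complex multiplication (CM) enters. Write $K_S\subset\CC$ for the field of Hodge endomorphisms of $T(S)$ and put $K_S^0=K_S\cap\RR$. The surface has CM if $K_S$ is a CM field and $\dim_{K_S}T(S)=1$.

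\begin{thm}\label{thm:CM}
Let $S$ be a complex projective K3 surface.
\begin{enumerate}
\item[{\rm (i)}] If $S$ has CM, its descendants are exactly the projective K3 surfaces whose period group is a two-dimensional $K_S^0$-subspace of $\CC$. In particular, a surface $S'$ with CM is a descendant of $S$ if and only if $K^0_{S'}=K^0_S$.
\item[{\rm (ii)}] If $S$ is defined over $\bar\QQ$, then $S$ has CM if and only if every ancestor of $S$ is also a descendant of $S$.
\end{enumerate}
\end{thm}

This should be compared with \cite[Thm.\ 0.1]{HuyCM}, which asserts that every twistor fibre of a surface with CM has CM, with the same field $K^0$. That statement holds for Picard number $20$ but fails for all smaller Picard numbers, see Section \ref{sec:onestep}. Theorem \ref{thm:CM} shows what is true instead: the totally real field is inherited through its action on the periods, and it is a complete invariant for surfaces with CM. We make no progress on two other problems in the background of \cite{HuyCM}, the algebraicity of real multiplication and the transcendence of period values.

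Connectivity by twistor lines is classical when arbitrary K\"ahler classes and non-projective intermediate fibres are allowed \cite{Asterisque,HuyK3}, and it underlies \cite{Buskin,Verbitsky}. The algebraic fibres of a single twistor line are studied in \cite{HuyFin,HuyCM,HuyBrill,Vigano}, and the linear map in Lemma \ref{lem:step} already occurs in \cite[Sec.\ 3.3]{HuyCM}. Our proof rests on the fact that a small step turns the transcendental lattice to first order but changes its form only to second order. This is the mechanism of Nash's corrugations \cite{Nash}. Read backwards, a step is an orthogonal projection, so Theorem \ref{thm:main} is also a rational and indefinite relative of results on products of such projections \cite{Oikhberg}. To reach a target exactly we use the simplest case of the factorization of totally positive matrices \cite{Whitney}. The only input from transcendence theory is Tretkoff's theorem \cite{Tretkoff}.

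\medskip

\noindent
{\bf Outline:} Section \ref{sec:review} recalls the periods of twistor fibres and proves Theorem \ref{thm:main} (i). Section \ref{sec:Hodge} studies admissible and expanding maps of abstract Hodge structures. The core of the paper is Section \ref{sec:paths}, where a target is reached first approximately over $\RR$ (Proposition \ref{prop:approx}) and then exactly over $\QQ$ (Proposition \ref{prop:exact}). Section \ref{sec:K3} translates this into geometry. Section \ref{sec:CM} treats complex multiplication and the equator.

\section{Review of periods and twistor lines}\label{sec:review}

\subsection{Periods}\label{sec:periods}
Let $\Lambda$ be the K3 lattice and put $V=\Lambda\otimes\QQ$, a space of signature $(3,19)$. A \emph{root} is a class in $\Lambda$ of square $-2$. We use the following standard facts, see \cite[Ch.\ 3, 7, 8]{HuyK3}.

\smallskip\noindent
(a) Every oriented positive plane $P\subset V_\RR$ is the period of a marked K3 surface $S_P$. Its isomorphism class depends only on the $\OO(\Lambda)$-orbit of $P$. Reversing the orientation gives the complex conjugate surface.

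\smallskip\noindent
(b) The surface $S_P$ is projective if and only if $P^\perp\cap V$ contains a vector of positive square. In this case $T(S_P)$ is the smallest subspace of $V$ whose real span contains $P$. Its signature is $(2,r-2)$, where $r=22-\rho(S_P)$.

\smallskip\noindent
(c) Let $\ell\in P^\perp\cap V$ have positive square and put $W=P\oplus\RR\ell$. A positive multiple of $\ell$ is ample, for a suitable marking of $S_P$ with period $P$, if and only if no root is orthogonal to $W$. The fibres of the associated twistor space are then the surfaces $S_{P'}$ for all oriented planes $P'\subset W$. The poles are given by $P'=P$ and the equator by $\ell\in P'$.

\smallskip
Both orientations of a plane in $W$ occur, and $W$ does not depend on the orientation of $P$. So orientations play no role in what follows.

\subsection{A single step}
The effect of the construction on periods is linear.

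\begin{lem}\label{lem:step}
Let $S'=S_{P'}$ be a twistor fibre of $S=S_P$ for the ample class $\ell$. There is a linear form $\xi\colon T(S)\to\QQ$ such that
$$g(x)=x+\xi(x)\,\ell$$
is an admissible isomorphism $T(S)\to T(S')$. It satisfies
\begin{equation}\label{eqn:step}
(gx.gx)=(x.x)+(\ell.\ell)\,\xi(x)^2,
\end{equation}
and $\xi=0$ if and only if $P'=P$.
\end{lem}

\begin{proof}
Choose $\ell'\in P'^\perp\cap V$ of positive square. Since $W^\perp$ is negative definite, $\ell'$ is not orthogonal to $W$. Away from the equator we have $W=P'\oplus\RR\ell$. Hence $(\ell.\ell')\neq0$ and $P'=W\cap\ell'^\perp$.

Put $\xi(x)=-(x.\ell')/(\ell.\ell')$. As $\ell$ is orthogonal to $T(S)$, the map $g$ is injective and satisfies (\ref{eqn:step}). It sends $P$ into $W\cap\ell'^\perp$, hence onto $P'$. Being rational, it therefore sends $T(S)$ onto $T(S')$, by (b). Finally, $P'=P$ means that $\xi$ vanishes on $P$, which by (b) forces $\xi=0$.
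\end{proof}

Composing these maps proves Theorem \ref{thm:main} (i).

\section{Hodge structures of K3 type: Planes and expanding maps}\label{sec:Hodge}

In this section $T$ is a $\QQ$-vector space of dimension $r$ with a quadratic form $q$ of signature $(2,r-2)$. It comes with a positive plane $P\subset T_\RR$ that is not contained in the real span of a proper subspace of $T$. In particular, \emph{a rational linear map on $T$ is determined by its restriction to $P$}. We let $\sigma$ span one of the two isotropic lines in $P_\CC$ and put $\Pi=(\sigma.T)\subset\CC$. The notation $(T',q',P',\Pi')$ refers to a second such structure. For quadratic forms, $q_1>q_0$ means that $q_1-q_0$ is positive definite over $\RR$, and $q_1\geq q_0$ that it is positive semidefinite.

\subsection{The period group}

\begin{lem}\label{lem:Pi}
There is an admissible isomorphism $T\to T'$ if and only if an $\RR$-linear automorphism of $\CC$ maps $\Pi$ onto $\Pi'$.
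\end{lem}

\begin{proof}
Evaluation at $\sigma$ identifies the real dual $P^*$ with $\CC$. Under this identification, $\Pi$ is the image of the injective restriction map $T^*\to P^*$. The transpose of an admissible isomorphism thus gives an isomorphism $P'^*\to P^*$ that maps $\Pi'$ onto $\Pi$. Conversely, such an isomorphism induces a rational isomorphism $T'^*\to T^*$ compatible with the two restriction maps. Its transpose maps $P$ onto $P'$.
\end{proof}

\subsection{Stretching} Fix a norm on $T_\RR$.

\begin{lem}\label{lem:stretch}
Let $T_\RR=P\oplus U$ with $q$ negative definite on $U$. Let $q_1$ be a quadratic form on $T_\RR$ that is positive definite on $P$. For $M\gg0$, every automorphism $a$ of $T_\RR$ that preserves $P$ and $U$ and satisfies
$$|ap|\geq M|p|\quad(p\in P),\qquad |au|\leq M^{-1}|u|\quad(u\in U)$$
has the property $a^*q_1>q$.
\end{lem}

\begin{proof}
Estimating the mixed terms, we find constants $0<c<C$ with
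$$q_1(p+u)\geq c|p|^2-C|u|^2\quad\text{and}\quad q(p+u)\leq C|p|^2-c|u|^2.$$
Hence $(a^*q_1-q)(p+u)\geq(cM^2-C)|p|^2+(c-CM^{-2})|u|^2$.
\end{proof}

\begin{cor}\label{cor:ancestor}
Let $g\colon T\to T'$ be an admissible isomorphism. There exists $b\in\GL(T)$ such that $P_-=b^{-1}(P)$ is a positive plane, $b^*q>q$, and $(gb)^*q'>q$.
\end{cor}

\begin{proof}
Let $a$ act by $M$ on $P$ and by $M^{-1}$ on $P^\perp$. For $M\gg0$ it has all three properties, by Lemma \ref{lem:stretch}. They are open conditions, so we may take for $b$ a rational map close to $a$.
\end{proof}

\subsection{Expanding automorphisms}

\begin{prop}\label{prop:recur}
Assume that $T$ has a strictly expanding admissible automorphism $a$.
\begin{enumerate}
\item[{\rm (i)}] The plane $P$ and the point $[\sigma]\in\PP(T_\CC)$ are defined over $\bar\QQ$.
\item[{\rm (ii)}] If $g\colon T\to T'$ is any admissible isomorphism, then $ga^k$ is strictly expanding for $k\gg0$.
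\end{enumerate}
\end{prop}

\begin{proof}
If $x+iy$ were an eigenvector of $a$ with eigenvalue of modulus one, we would have $q(ax)+q(ay)=q(x)+q(y)$, which is impossible. So $T_\RR=U^+\oplus U^-$, where the two summands belong to the eigenvalues of modulus greater and smaller than one.

For $0\neq x\in U^+$ the sequence $q(a^{-k}x)$ decreases strictly to zero. Hence $q$ is positive definite on $U^+$, and $\dim U^+\leq2$. In the same way $q$ is negative definite on $U^-$. As $a$ strictly increases the Euclidean norm $q|_P$, we have $P\subset U^+$. Therefore $P=U^+$.

This space is a sum of generalized eigenspaces of a rational matrix, so it is defined over $\bar\QQ$. The same then holds for its two isotropic lines, which proves (i). For (ii), apply Lemma \ref{lem:stretch} to $a^k$, with $U=U^-$ and $q_1=g^*q'$.
\end{proof}

The Hodge endomorphisms of $T$ form a field $K$, embedded in $\CC$ by its action on $\sigma$. By Zarhin's theorem \cite{Zarhin}, $K$ is totally real or CM, and taking adjoints corresponds to complex conjugation. Thus the elements of the totally real field $K^0=K\cap\RR$ are selfadjoint and act on $P$ as scalars.

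\begin{lem}\label{lem:CM}
Assume that $T$ has CM.
\begin{enumerate}
\item[{\rm (i)}] $\Pi$ has dimension two over $K^0$, and $K^0=\{\lambda\in\RR\mid\lambda\Pi\subset\Pi\}$.
\item[{\rm (ii)}] $T$ has a strictly expanding admissible automorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=K\gamma$. Then $\Pi=K\cdot(\sigma.\gamma)$, which gives (i).

The space $T_\RR$ is the orthogonal sum of the eigenspaces of $K^0$, one plane for each embedding $K^0\hookrightarrow\RR$. The given embedding corresponds to $P$, so the other planes are negative definite. By weak approximation there is $a\in K^0$ with $a>1$ and with all other conjugates of modulus smaller than one. This element is strictly expanding.
\end{proof}

\section{Linear algebra of twistor paths}\label{sec:paths}

We now follow a whole hyperplane of $V$ along the construction. Periods and roots do not appear in this section.

\subsection{Frames and paths}
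Fix a $\QQ$-vector space $H$ of dimension $21$. A \emph{frame} is a linear map $\iota\colon H_\RR\to V_\RR$ for which the form $q_\iota(x)=(\iota x.\iota x)$ has signature $(2,19)$. Equivalently, $\iota$ is an isomorphism onto $n^\perp$ for some vector $n$ of positive square. This vector is the \emph{normal} of $\iota$, and it is unique up to scaling. Frames form an open subset of ${\rm Hom}(H_\RR,V_\RR)$. A frame is \emph{rational} if $\iota(H)\subset V$.

A \emph{step} $\iota\to\iota'$ is a pair of frames with $\iota'=\iota+\xi\cdot n$ for a linear form $\xi$. Then
$$q_{\iota'}=q_\iota+(n.n)\,\xi^2\geq q_\iota.$$
The normal $n'$ of $\iota'$ is not orthogonal to $n$. Indeed, otherwise $n'^\perp$ would contain both $n$ and $n^\perp$. Conversely, for every $n'$ of positive square with $(n.n')\neq0$ there is a unique step from $\iota$ to a frame with normal $n'$. It is the projection along $n$:
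\begin{equation}\label{eqn:proj}
\iota'(x)=\iota(x)-\frac{(\iota(x).n')}{(n.n')}\,n.
\end{equation}

A \emph{path} is a finite sequence of steps $\iota_0\to\cdots\to\iota_k$. It is determined by $\iota_0$ and the normals $n_1,\ldots,n_k$. These data range over an open set, and the path depends continuously on them. If the data are rational, so are all frames of the path, and we call the path rational. The group $\OO(V_\RR)$ acts on frames and maps paths to paths.

\subsection{Approximate paths}

\begin{prop}\label{prop:approx}
Let $\iota$ and $\iota'$ be frames with $q_{\iota'}\geq q_\iota$. There exists $\gamma\in\OO(\Lambda)$ such that $\gamma\iota'$ is a limit of end points of paths starting at $\iota$.
\end{prop}

\begin{proof}
Write $\iota\preceq\iota'$ if $\iota'$ is such a limit. This relation is invariant under $\OO(V_\RR)$. It is transitive, because the end point of a path with prescribed normals depends continuously on its starting point.

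We first show that $\iota\preceq R\iota$ for every frame $\iota$ and every $R$ in the identity component of $\OO(V_\RR)$. Scale the normal so that $(n.n)=1$. For $w\in n^\perp$ consider the skew endomorphism
$$X_w(x)=(x.n)\,w-(x.w)\,n$$
and put $R_t=\exp(tX_w)$. For small $t$, let $A_t\colon n^\perp\to(R_tn)^\perp$ be the projection along $n$. Since $R_tn=n+tw+O(t^2)$, formula (\ref{eqn:proj}) gives
$$A_t(x)=x-t\,(x.w)\,n+O(t^2)=R_t(x)+O(t^2).$$
So $B_t=R_{-t}A_t$ is an automorphism of $n^\perp$ of the form ${\rm id}+O(t^2)$.

Consider the path from $\iota$ with normals $R_tn,R_{2t}n,\ldots,R_{kt}n$. Its $(j+1)$-st step is $R_{jt}A_tR_{-jt}$, so by induction it ends at $R_{kt}B_t^k\iota$. Setting $t=1/k$ and letting $k\to\infty$, we obtain $\iota\preceq\exp(X_w)\iota$.

By invariance and transitivity, the set $\{R\mid\iota\preceq R\iota\}$ is closed under multiplication. It therefore contains the group generated by all $\exp(X_w)$. The $X_w$ and their brackets span $\mathfrak{so}(V_\RR)$, so this group is the identity component.

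Now write $q_{\iota'}-q_\iota=\xi_1^2+\cdots+\xi_k^2$ with real linear forms $\xi_j$. Every form between $q_\iota$ and $q_{\iota'}$ has signature $(2,19)$. Adding the squares one at a time thus gives a path from $\iota$ to a frame $\iota''$ with $q_{\iota''}=q_{\iota'}$. By Witt's theorem, $\iota'=R\iota''$ for some $R\in\OO(V_\RR)$.

The group $\OO(\Lambda)$ contains reflections in vectors of square $2$ and $-2$, so it meets all four components of $\OO(V_\RR)$. Choose $\gamma\in\OO(\Lambda)$ with $\gamma R$ in the identity component. Then $\iota\preceq\iota''\preceq\gamma R\iota''=\gamma\iota'$.
\end{proof}

\subsection{Exact paths}
Approximation does not suffice, because we want to reach a prescribed surface. What we need is a full open set of rational frames leading to the target.

The space $V$ is isometric to $\langle1\rangle^3\oplus\langle-1\rangle^{19}$. Fix $n\in V$ with $(n.n)=1$ and put $E=n^\perp\subset V$. By Witt cancellation, $E$ has an orthogonal basis $e_1,\ldots,e_{21}$ with $(e_i.e_i)=1$ for $i\leq2$ and $(e_j.e_j)=-1$ for $j\geq3$.

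Let $w\in E$ be small and let $\iota$ be a frame with normal $n$. Applying (\ref{eqn:proj}) twice shows that the path with normals $n+w,\,n$ leads from $\iota$ to $\tau_w\iota$, where
\begin{equation}\label{eqn:tau}
\tau_w(x)=x+(x.w)\,w,\qquad\det\tau_w=1+(w.w).
\end{equation}
Fix a norm on $V_\RR$. We call an element of $\GL(E)$ \emph{$(k,\varepsilon)$-short} if it is a product of $k$ maps $\tau_w$ with $w\in E$ and $|w|<\varepsilon$. Note that the vectors $w$ are rational.

\begin{lem}\label{lem:short}
There is an integer $k$ with the following property. For every $\varepsilon>0$ there is a non-empty open set $\kg\subset\GL(E_\RR)$ all of whose rational points are $(k,\varepsilon)$-short.
\end{lem}

\begin{proof}
Call a pair $p=(i,j)$ \emph{mixed} if $i\leq2<j$. Let $G_p\simeq\SL_2(\QQ)$ be the group that acts on $\langle e_i,e_j\rangle$ and fixes the other basis vectors.

\smallskip\noindent
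\emph{Step 1: A hyperbolic plane.} The vectors $u=e_i+e_j$ and $v=e_i-e_j$ are isotropic, and $(u.v)=2$. For $z\in\QQ$ the maps $\tau_{zu}$ and $\tau_{zv}$ lie in $G_p$. In the basis $u,v$ they are $x(2z^2)$ and $y(2z^2)$, where
$$x(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
By Lagrange's four-square theorem, $x(a)$ and $y(a)$ are $(4,\varepsilon)$-short for all sufficiently small rational $a>0$. A matrix of determinant one with $C\neq0$ factors as
$$\begin{pmatrix}A&B\\C&D\end{pmatrix}=x\Big(\frac{A-1}{C}\Big)\,y(C)\,x\Big(\frac{D-1}{C}\Big).$$

For rational $\lambda>1$ define $s_p\in G_p$ by $e_i\mapsto\lambda e_i$ and $e_j\mapsto\lambda^{-1}e_j$. In the basis $u,v$ it has $A=D=(\lambda+\lambda^{-1})/2$ and $C=(\lambda-\lambda^{-1})/2$. Its three parameters are therefore
$$\frac{\lambda-1}{\lambda+1},\qquad\frac{\lambda-\lambda^{-1}}{2},\qquad\frac{\lambda-1}{\lambda+1}.$$
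They are positive and tend to zero as $\lambda\to1$. Fix $\lambda$ close to one. Then, for every mixed pair $p$, all elements of $G_p$ close to $s_p$ are $(12,\varepsilon)$-short.

\smallskip\noindent
\emph{Step 2: Elimination.} There is a fixed sequence of mixed pairs $p_1,\ldots,p_m$ with the following property. Given a neighbourhood $N$ of the identity, every $h\in\SL(E)$ sufficiently close to the identity is a product $h_1\cdots h_m$ with $h_\nu\in G_{p_\nu}\cap N$.

To see this, use the LDU decomposition in the basis $(e_i)$. It writes $h$, in a fixed order, as a product of elementary matrices $x_{ij}(t)$ with small $t\in\QQ$ and one diagonal matrix close to the identity. The diagonal matrix is a product of diagonal elements, close to the identity, of the groups $G_{(2,3)}$ and $G_{(1,j)}$, $j\geq3$. If $e_i$ and $e_j$ have squares of opposite sign, then $x_{ij}(t)$ lies in one of the groups $G_p$. Otherwise pick $e_l$ with square of the other sign and use
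$$x_{ij}(t)=[x_{il}(\eta),x_{lj}(t/\eta)].$$
Here $\eta\in\QQ^*$ is small and depends only on $N$.

\smallskip\noindent
\emph{Step 3: Determinant one.} Put $s=s_{p_1}\cdots s_{p_m}$ and $d_\nu=s_{p_{\nu+1}}\cdots s_{p_m}$. The $d_\nu$ are diagonal in the basis $(e_i)$, so they normalize every $G_p$. With $h$ as in Step 2 we have
$$sh=\prod_{\nu=1}^m s_{p_\nu}\,(d_\nu h_\nu d_\nu^{-1}).$$
If $N$ is small, the $\nu$-th factor is an element of $G_{p_\nu}$ close to $s_{p_\nu}$. By Step 1, all elements of $\SL(E)$ close to $s$ are $(12m,\varepsilon)$-short.

\smallskip\noindent
\emph{Step 4: Arbitrary determinant.} Take $u,v$ as in Step 1 and fix $\mu\in\QQ^*$ with $|\mu u|<\varepsilon$. For $g\in\GL(E)$ close to $s\,\tau_{\mu u}$ put
$$w=\mu u+\frac{\det g-1}{4\mu}\,v\in E.$$
This vector is close to $\mu u$, and $\det\tau_w=\det g$ by (\ref{eqn:tau}). So $g\tau_w^{-1}$ is an element of $\SL(E)$ close to $s$, and $g$ is $(12m+1,\varepsilon)$-short. The number $m$ does not depend on $\varepsilon$.
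\end{proof}

\begin{prop}\label{prop:exact}
Let $\ku$ be an open neighbourhood of a rational frame $\iota_1$. There is a non-empty open set $\ko\subset\ku$ such that every rational frame in $\ko$ is the start of a rational path that stays in $\ku$ and ends at $\iota_1$.
\end{prop}

\begin{proof}
The quadric $(n.n)=1$ in $V$ has a rational point, so its rational points are dense in its real points. Choose such a point $n$ close to a unit normal of $\iota_1$. The orthogonal projection of $\iota_1$ to $n^\perp$ is then a rational frame in $\ku$, from which $\iota_1$ is reached in one step. We may thus assume that $\iota_1$ has normal $n$.

Take $\kg$ as in Lemma \ref{lem:short}, and let $g=\tau_{w_k}\cdots\tau_{w_1}$ be a rational point of it. The path from $g^{-1}\iota_1$ with normals
$$n+w_1,\ n,\ n+w_2,\ n,\ \ldots,\ n+w_k,\ n$$
is rational and ends at $\iota_1$. As $k$ is fixed, all its frames lie within $O(\varepsilon)$ of $\iota_1$. For small $\varepsilon$ they belong to $\ku$.

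Let $\ko$ consist of the frames in $\ku$ whose normal is not orthogonal to $n$ and for which the step to the normal $n$ ends in $\kg^{-1}\iota_1$. This set is open by (\ref{eqn:proj}), and it contains $g^{-1}\iota_1$. For a rational frame in $\ko$, that step ends at a rational point of $\kg^{-1}\iota_1$, which we have just joined to $\iota_1$.
\end{proof}

\section{Descendants of K3 surfaces}\label{sec:K3}

\subsection{Dictionary}
Fix a plane $P\subset H_\RR$. For a frame $\iota$ with normal $n$ such that $q_\iota$ is positive definite on $P$, put
$$W_\iota=\iota(P)\oplus\RR n.$$
This is a positive three-space in $V_\RR$. We call $\iota$ \emph{regular} if no root is orthogonal to $W_\iota$. The orthogonal complement of a positive three-space is negative definite. Hence only finitely many roots are orthogonal to some member of a compact family of positive three-spaces. In particular, regularity is an open condition. It is also invariant under $\OO(\Lambda)$.

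\begin{lem}\label{lem:dict}
If $\iota\to\iota'$ is a rational step and $\iota$ is regular, then $S_{\iota'(P)}$ is a twistor fibre of $S_{\iota(P)}$.
\end{lem}

\begin{proof}
Both surfaces are projective, since the two normals can be taken rational. By (c) in Section \ref{sec:periods}, the space $W_\iota$ belongs to a polarized twistor space of $S_{\iota(P)}$. The plane $\iota'(P)$ lies in $W_\iota$. It is a graph over $\iota(P)$, so it does not contain $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (ii)}]
Let $g\colon T(S)\to T(S')$ be admissible and strictly expanding. Choose markings and ample classes $\ell$ and $\ell'$, and decompose orthogonally
$$\ell^\perp=T(S)\oplus N,\qquad\ell'^\perp=T(S')\oplus N'.$$
The rational spaces $N$ and $N'$ are negative definite and of the same dimension. Pick any isomorphism $h\colon N\to N'$.

Put $H=\ell^\perp$ and $P=P(S)$. Let $\iota_0$ be the inclusion, and let $\iota_1=g\oplus\eta h$ for a small $\eta\in\QQ^*$. Both are regular rational frames, and $\iota_1(P)=P(S')$. Since $N$ is negative definite and $\eta$ is small, $q_{\iota_1}>q_{\iota_0}$.

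Let $\ku$ be an open neighbourhood of $\iota_1$ consisting of regular frames $\iota$ with $q_\iota>q_{\iota_0}$. Choose $\ko\subset\ku$ as in Proposition \ref{prop:exact}. Proposition \ref{prop:approx}, applied to $\iota_0$ and any frame in $\ko$, gives $\gamma\in\OO(\Lambda)$ and a real path from $\iota_0$ that ends in $\gamma\ko$.

Let the normals $n_1,\ldots,n_k$ of this path vary in a compact neighbourhood so small that the end point remains in $\gamma\ko$. Every frame $\iota$ that occurs has $q_\iota\geq q_{\iota_0}$, so $W_\iota$ is defined. Only finitely many roots are orthogonal to one of these spaces $W_\iota$. We choose the $n_j$ rational and not orthogonal to any of these roots. The resulting path is rational. All its frames are regular, because $n_j$ lies in the $j$-th three-space.

By the choice of $\ko$, the path can be continued by a rational path in $\gamma\ku$ that ends at $\gamma\iota_1$. By Lemma \ref{lem:dict}, the surface $S_{\gamma\iota_1(P)}\simeq S'$ is a descendant of $S$.
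\end{proof}

\subsection{The Torelli theorem}

\begin{proof}[Proof of the equivalences in Theorem \ref{thm:Torelli}]
Clearly (i) implies (ii). By Lemmas \ref{lem:step} and \ref{lem:Pi}, (ii) implies (iii).

Assume (iii). Lemma \ref{lem:Pi} gives an admissible isomorphism $g\colon T(S)\to T(S')$. Choose $b$ and $P_-\subset T(S)_\RR$ as in Corollary \ref{cor:ancestor}, and put $S_-=S_{P_-}$. This surface is projective, since $P_-$ is orthogonal to an ample class of $S$. As $b$ is rational, $T(S_-)$ and $T(S)$ are the same subspace of $V$. The maps
$$b\colon T(S_-)\to T(S)\quad\text{and}\quad gb\colon T(S_-)\to T(S')$$
are admissible and strictly expanding. By Theorem \ref{thm:main} (ii), $S_-$ is an ancestor of both surfaces.
\end{proof}

The assertion about the equator is proved in Section \ref{sec:equator}.

\subsection{Irreversibility}
A non-scalar endomorphism of $\ell^\perp\subset V$ cannot preserve all planes in a non-empty open set. So, outside a countable union of proper real analytic subsets of the polarized period domain, $\rho(S)=1$ and every admissible automorphism of $T(S)$ is a scalar.

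\begin{prop}\label{prop:irrev}
Assume that $\rho(S)\leq19$ and that every admissible automorphism of $T(S)$ is a scalar. Let $S=S_0,\ldots,S_k$ be a sequence of successive twistor fibres such that $T(S_k)$ is Hodge isometric to $T(S)$. Then each $S_{j+1}$ lies over a pole of the twistor space of $S_j$. In particular, no descendant of $S$ other than $S$ and $\bar S$ is an ancestor of $S$.
\end{prop}

\begin{proof}
Composing the maps of Lemma \ref{lem:step} with the Hodge isometry gives a scalar $\lambda$. Let $q$ be the form on $T(S)$, and let $\xi_j$ be the linear forms of the steps, pulled back to $T(S)$. Then (\ref{eqn:step}) yields
$$(\lambda^2-1)\,q=\sum c_j\,\xi_j^2\quad\text{with }c_j>0.$$
Since $q$ is indefinite, $\lambda^2=1$ and all $\xi_j$ vanish.
\end{proof}

\begin{remark}\label{rem:strict}
Let $S=S_P$ be as in the proposition, and let $S'=S_{RP}$ with $R\in\OO(V)$ be isomorphic to neither $S$ nor $\bar S$. Then $R$ induces an expanding admissible isomorphism $T(S)\to T(S')$, but $S'$ is not a descendant of $S$. So strictness is needed in Theorem \ref{thm:main} (ii).
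\end{remark}

\section{K3 surfaces with CM}\label{sec:CM}

\subsection{CM as recurrence}
We use the following theorem of Tretkoff \cite{Tretkoff}: \emph{if a projective K3 surface $S$ and its period point $[\sigma]\in\PP(T(S)_\CC)$ are both defined over $\bar\QQ$, then $S$ has CM.}

\begin{prop}\label{prop:reversible}
For a projective K3 surface $S$ the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] Every ancestor of $S$ is a descendant of $S$.
\item[{\rm (ii)}] $T(S)$ has a strictly expanding admissible automorphism.
\item[{\rm (iii)}] Every projective K3 surface $S'$ that admits an admissible isomorphism $T(S)\to T(S')$ is a descendant of $S$.
\end{enumerate}
These conditions hold if $S$ has CM, and they imply that the period point of $S$ is defined over $\bar\QQ$.
\end{prop}

\begin{proof}
Assume (i). The proof of Theorem \ref{thm:Torelli}, with $S'=S$, provides an ancestor $S_-$ and a strictly expanding admissible isomorphism $b\colon T(S_-)\to T(S)$. As $S_-$ is also a descendant, there is an expanding admissible isomorphism $g\colon T(S)\to T(S_-)$. Then $bg$ is strictly expanding, which gives (ii).

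By Proposition \ref{prop:recur} (ii) and Theorem \ref{thm:main} (ii), condition (ii) implies (iii). By Theorem \ref{thm:main} (i), condition (iii) implies (i). The last sentence follows from Lemma \ref{lem:CM} (ii) and Proposition \ref{prop:recur} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Part (ii) follows from Proposition \ref{prop:reversible} and Tretkoff's theorem.

For (i), assume that $S$ has CM. By Proposition \ref{prop:reversible}, Theorem \ref{thm:main} (i) and Lemma \ref{lem:Pi}, the descendants of $S$ are the surfaces whose period group is the image of $\Pi(S)$ under an $\RR$-linear automorphism of $\CC$. Every period group spans $\CC$ over $\RR$. The two-dimensional $K_S^0$-subspaces of $\CC$ with this property form a single orbit under $\GL_2(\RR)$, and by Lemma \ref{lem:CM} (i) this orbit contains $\Pi(S)$. This proves the first assertion.

The field $\{\lambda\in\RR\mid\lambda\Pi\subset\Pi\}$ is constant along the orbit. For a surface with CM it equals $K^0$, so the second assertion follows as well.
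\end{proof}

\subsection{What happens in a single step}\label{sec:onestep}
Although CM surfaces recur among the descendants of a CM surface, they usually do not occur at the first step.

\begin{prop}\label{prop:onestep}
Let $S'$ be a twistor fibre of a projective K3 surface $S$, not lying over a pole. Then $\Pi(S')$ is a vector space over $K_S^0$, but $K_S^0\cap K_{S'}=\QQ$. If $S$ has CM and $\rho(S)\leq18$, then $S'$ does not have CM and is not defined over $\bar\QQ$.
\end{prop}

\begin{proof}
The group $\Pi(S)$ is stable under $K_S^0\subset\RR$, and $\Pi(S')$ is its image under an $\RR$-linear map. This proves the first claim.

Let $g$ and $\xi\ne0$ be as in Lemma \ref{lem:step}, and let $a\in K_S^0\cap K_{S'}$. The two actions of $a$ correspond under $g$, because both are multiplication by $a$ on the period plane. Both are selfadjoint, so (\ref{eqn:step}) gives
$$\xi(ax)\,\xi(y)=\xi(x)\,\xi(ay)\quad\text{for all }x,y\in T(S).$$
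Choosing $y$ with $\xi(y)=1$, we see that $a$ has the rational eigenvalue $\xi(ay)$. As $K_S$ is a field, $a\in\QQ$.

Now let $S$ have CM with $\rho(S)\leq18$, so that $K_S^0\neq\QQ$. If $S'$ had CM, then $K_{S'}^0=K_S^0$ by Theorem \ref{thm:CM} (i), contradicting what we have just shown. The plane $P(S')=g(P(S))$ is defined over $\bar\QQ$, and hence so is the period point of $S'$. By Tretkoff's theorem, $S'$ is not defined over $\bar\QQ$.
\end{proof}

\begin{remark}
The proposition contradicts \cite[Thm.\ 0.1]{HuyCM} for $\rho(S)\leq18$. The discrepancy goes back to \cite[Rem.\ 2.6 (ii)]{HuyCM}, which enters through \cite[Lem.\ 2.12]{HuyCM}. That remark would make every rational endomorphism with $\varphi(\sigma)=\lambda\sigma$, $\lambda\in\RR$, selfadjoint. Its proof considers a linear equation with complex coefficients and takes a complex solution to lie in the span of the rational solutions, which need not be the case. For $a\in K_S^0\setminus\QQ$, the endomorphism $gag^{-1}$ of $T(S')$ is a counterexample.

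The action of $K^0_S$ on the periods of $S'$, found in \cite[Lem.\ 3.6]{HuyCM}, is correct. Proposition \ref{prop:onestep} shows that it exists for every $S$. In particular, $K_S^0$ is contained in the field generated by the period ratios of $S'$, which answers a question in \cite[Rem.\ 3.7]{HuyCM}.
\end{remark}

\subsection{The equator}\label{sec:equator}
Once the equator is allowed, nothing is inherited. The next result completes the proof of Theorem \ref{thm:Torelli}.

\begin{prop}
Starting from any projective K3 surface, one reaches every K3 surface of Picard number $20$ by repeatedly passing to a projective fibre of a polarized twistor space. The equator is needed only in the first two steps.
\end{prop}

\begin{proof}
Let $S=S_P$ have the ample class $\ell$. Choose $x\in T(S)$ of positive square and $0\ne v\in P\cap x^\perp$. The plane $P_1=\RR\ell\oplus\RR v$ lies on the equator of the twistor space of $(S,\ell)$. It is orthogonal to $x$, so $S_1=S_{P_1}$ is projective.

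Let $\ell_1$ be an ample class on $S_1$. The plane $P_2=\RR\ell\oplus\RR\ell_1$ lies in $P_1\oplus\RR\ell_1$, so $S_2=S_{P_2}$ is a fibre of the twistor space of $(S_1,\ell_1)$. As $P_2$ is rational, $S_2$ is projective of Picard number $20$. All surfaces of Picard number $20$ have CM with $K^0=\QQ$. By Theorem \ref{thm:CM} (i), they are all descendants of $S_2$.
\end{proof}

\end{document}
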